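\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
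\newcommand{\un}{\underline{n}}

\title[The ordinal of dynamical degrees over an arbitrary field]{The ordinal of dynamical degrees\\ of birational maps of surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical degree, geometrically rational surfaces, del Pezzo surfaces, ordinals}

\begin{document}

\begin{abstract}
We show that the dynamical degrees of the birational maps of a smooth projective geometrically rational surface, unless they all equal $1$, form a set of ordinal $\omega^\omega$ over every infinite field and of ordinal $\omega$ over every finite field. Outside finitely many finite fields, a dynamical degree larger than $1$ occurs exactly when the surface is birational to a del Pezzo surface of Picard rank at least two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective geometrically integral surface over a field $\kk$, and let $H$ be an ample divisor on $X$. For a birational self-map $f$ of $X$, put $\deg_H(f)=H\cdot f^*H$. The \emph{dynamical degree}
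\[
\lambda(f)=\lim_{n\to\infty}\deg_H(f^n)^{1/n}
\]
does not depend on $H$, and is unchanged by birational conjugation and by extension of the field. The map $f$ is \emph{loxodromic} if $\lambda(f)>1$. We write $\Lambda(X)\subset\R$ for the set of dynamical degrees of all elements of $\Bir_\kk(X)$.

Using a semicontinuity theorem of Xie \cite{Xie}, Blanc and Cantat \cite[Theorems B and D]{BC} proved that $\Lambda(X)$ is well ordered. It is therefore order isomorphic to a unique ordinal, its order type, which records how its elements accumulate. They also proved that $\Lambda(X)$ is closed and discrete if $X$ is not geometrically rational, so that the ordinal is then $1$ or $\omega$. Bot \cite{Bot} asked for the ordinal when $X$ is geometrically rational. She showed that it is at most $\omega^\omega$, with equality if $X$ is rational over $\kk$ and $\kk$ contains all real algebraic numbers. Kim \cite{Kim} has since given a recursive description of the set itself for the complex plane. These results leave open the plane over number fields and in positive characteristic, as well as the geometrically rational surfaces which are not rational. We answer the question for all fields and all surfaces. Throughout, del Pezzo surfaces are smooth, and the Picard rank is taken over the ground field.

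\begin{theorem}\label{thm:main}
Let $\kk$ be any field and $X$ a smooth projective geometrically rational surface over $\kk$.
\begin{enumerate}
\item If $\Lambda(X)\neq\{1\}$, then the order type of $\Lambda(X)$ is $\omega^\omega$ if $\kk$ is infinite, and $\omega$ if $\kk$ is finite.
\item If $\Lambda(X)\neq\{1\}$, then $X$ is birational over $\kk$ to a del Pezzo surface of Picard rank at least $2$. The converse holds if $\kk$ is infinite, and also if $\kk$ has at least $q_0$ elements, where $q_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

We do not compute $q_0$, but some such restriction is needed: the converse in (ii) is false over $\F_2$ (Proposition~\ref{prop:F2}). Since the plane carries the loxodromic map $(x,y)\mapsto(y,x+y^2)$ over any field, we obtain the following.

\begin{corollary}
The order type of $\Lambda(\PP^2_\kk)$ is $\omega^\omega$ for every infinite field $\kk$, and $\omega$ for every finite field. For any smooth projective geometrically integral surface $X$ over any field, the order type of $\Lambda(X)$ is $1$, $\omega$ or $\omega^\omega$.
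\end{corollary}

Thus $\omega^\omega$ is already reached over $\Q$ and over $\overline{\F}_p$. Neither rationality nor the existence of a rational point is needed for it: over an infinite field it is the ordinal for every Severi--Brauer surface and every smooth quadric (Remark~\ref{rem:examples}). Over finite fields, the absence of accumulation points comes from a stronger finiteness statement.

\begin{theorem}\label{thm:finite}
Let $\kk$ be a finite field and $R>1$. Up to birational conjugacy over $\kk$, there are only finitely many pairs $(X,f)$ such that $X$ is a smooth projective geometrically rational surface over $\kk$ and $f\in\Bir_\kk(X)$ satisfies $1<\lambda(f)\leq R$.
\end{theorem}

For the lower bound, we place all base points on an invariant anticanonical curve and prescribe the lengths of their orbits. This idea goes back to McMullen \cite{McM}, Diller \cite{Dil} and Uehara \cite{Ueh}, and it is the one used in \cite{Bot}. That the dynamical degree grows with the orbit lengths also appears in \cite{Bot,Kim}. In Bot's construction, the curve is a cuspidal cubic on which the map acts with multiplier $\lambda(f)$, which is why the field has to contain $\lambda(f)$. We work instead with a smooth curve of genus one on which the map acts by a translation, so that the orbit conditions become linear equations in integers. Our maps are compositions of birational maps given by a translation in the affine Weyl group of type $E_8$, as in Sakai's theory of discrete Painlev\'e equations \cite{Sak}. A single Galois invariant class orthogonal to the canonical class provides such a translation over the ground field. This is the source of the condition on the Picard rank, and it allows us to treat all surfaces at once.

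Section~\ref{sec:above} contains the upper bounds: the bound $\omega^\omega$, Theorem~\ref{thm:finite}, and the first half of Theorem~\ref{thm:main}(ii). In Section~\ref{sec:matrices} we study the spectral radii of some products of $3\times3$ matrices. In Section~\ref{sec:below} we realise them as dynamical degrees over $\kk(t)$, specialise to $\kk$, and finish the proof.

We write $\N=\{1,2,\ldots\}$, and $\kk^s\subset\overline\kk$ for a separable and an algebraic closure of $\kk$. The following standard facts on a del Pezzo surface $Y$ of degree $d$ will be used freely. Over $\kk^s$, it becomes $\PP^1\times\PP^1$ or a blow-up of rational points of $\PP^2$ \cite{Coo}. A class of square $-1$ and anticanonical degree $1$ is the class of a $(-1)$-curve. Blowing up fewer than $d$ general points of $Y_{\overline\kk}$ gives a del Pezzo surface.

\section{Bounding from above}\label{sec:above}

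Denote by $\Bir_n$ the set of birational maps of $\PP^2$ of degree $n$. It is a locally closed subset of a projective space \cite[Proposition 2.15]{BF}. We rely on the next two theorems, in which the field is algebraically closed of any characteristic. The numbering is that of the arXiv versions.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{Xie}}]\label{thm:xie}\leavevmode
\begin{enumerate}
\item For every $x\in\R$, the set $\{f\in\Bir_n\mid\lambda(f)>x\}$ is open in $\Bir_n$.
\item There is an absolute constant $\gamma_0$ such that a birational self-map $f$ of a projective surface is loxodromic as soon as $\deg_H(f^2)\geq\gamma_0\deg_H(f)$ for some ample divisor $H$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem C and \S1.2]{BC}}]\label{thm:BC}
Let $f,g\in\Bir(\PP^2)$ be loxodromic.
\begin{enumerate}
\item The map $f$ is conjugate to a map of degree at most $\exp(18)\lambda(f)^{345}$.
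\item If $f$ and $g$ are conjugate and have degree at most $n$, then they are conjugate by a map of degree at most $(2n)^{57}$.
\item The centraliser of $f$ admits a homomorphism onto $\Z$ with finite kernel.
\end{enumerate}
\end{theorem}

\subsection{Bounding from above over any field}

The next statement is Bot's upper bound \cite{Bot}. We recall the argument, making explicit the use of Theorem~\ref{thm:BC}(i) in passing from one degree to all degrees.

\begin{proposition}\label{prop:upper}
If $X$ is geometrically rational, the order type of $\Lambda(X)$ is at most $\omega^\omega$.
\end{proposition}

\begin{proof}
We may assume that $\kk=\overline\kk$ and $X=\PP^2$. In a well ordered set, a finite union of subsets of order type less than $\omega^s$ has order type less than $\omega^s$. We show by induction on $s$ that $\lambda(V)$ has order type less than $\omega^{s+1}$ for every closed $V\subset\Bir_n$ of dimension at most $s$. The case $s=0$ is clear, and we may take $V$ irreducible. If $\nu\in\lambda(V)$ is not the largest element, then $\{f\in V\mid\lambda(f)\leq\nu\}$ is a proper closed subset by Theorem~\ref{thm:xie}(i), so $\lambda(V)\cap[1,\nu]$ has order type less than $\omega^s$. Hence $\lambda(V)$ has order type at most $\omega^s+1$.

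By Theorem~\ref{thm:BC}(i), each bounded part of $\Lambda(X)$ lies in finitely many of the sets $\lambda(\Bir_n)$, and so has order type less than $\omega^\omega$. The claim follows.
\end{proof}

\subsection{Bounding from above over a finite field}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\sigma$ be the Frobenius generator of $\mathrm{Gal}(\overline\kk/\kk)$. Given $(X,f)$, choose a birational map $\psi\colon X_{\overline\kk}\dashrightarrow\PP^2_{\overline\kk}$, and let $\mathcal C$ be the conjugacy class of $\psi f\psi^{-1}$ in $\Bir_{\overline\kk}(\PP^2)$. It is stable under $\sigma$, because $(\psi f\psi^{-1})^\sigma=\psi^\sigma f(\psi^\sigma)^{-1}$.

We first show that only finitely many classes $\mathcal C$ occur. By Theorem~\ref{thm:BC}(i), it suffices to consider those which meet $\Bir_n$ for a fixed $n$. By Chevalley's theorem, the set
\[
\mathcal R=\{(g,g')\in\Bir_n\times\Bir_n\mid hg=g'h\text{ for some $h\in\Bir_{\overline\kk}(\PP^2)$ of degree at most }(2n)^{57}\}
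\]
is constructible. By Theorem~\ref{thm:BC}(ii), the set $\mathcal C\cap\Bir_n$ is a fibre of the first projection of $\mathcal R$. By B\'ezout's theorem, the closures of these fibres in the ambient projective space have a bounded number of components, of bounded degree. Hence there is an integer $\nu$ such that each closure is the zero set of the space of forms of degree $\nu$ vanishing on it. For $\mathcal C\cap\Bir_n$ this space is stable under $\sigma$, hence defined over $\kk$. As $\kk$ is finite, there are only finitely many possible closures. Two disjoint non-empty constructible sets cannot have the same closure, so there are only finitely many classes $\mathcal C$.

Now fix $(X,f)$, and let $G$ be the centraliser of $f$ in $\Bir_{\overline\kk}(X)$. Let $\chi\colon G\to\Z$ be given by Theorem~\ref{thm:BC}(iii). It is unique up to sign, and it is $\sigma$-invariant since $f^\sigma=f$ and $\chi(f)\neq0$. If $(X',f')$ gives the same class $\mathcal C$, choose $\psi\colon X'_{\overline\kk}\dashrightarrow X_{\overline\kk}$ with $\psi f'\psi^{-1}=f$, and put $z=\psi(\psi^\sigma)^{-1}\in G$. As $\psi$ is defined over a finite extension, $zz^\sigma\cdots z^{\sigma^{l-1}}=1$ for some $l\geq1$. Thus $z$ lies in the finite group $\ker\chi$. If two maps $\psi_1,\psi_2$ give the same $z$, then $\psi_2^{-1}\psi_1$ is defined over $\kk$ and conjugates the corresponding pairs. This proves the theorem.
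\end{proof}

\subsection{Surfaces with a loxodromic map}

We now prove the first half of Theorem~\ref{thm:main}(ii). Over a perfect field it can be read off from the factorisation into Sarkisov links \cite{Isk96}. Over an imperfect field, links may lead to surfaces which are regular but not smooth \cite{BFSZ}. We therefore run the classical Noether--Fano argument and deal with inseparable centres by hand. For blow-ups and contractions of regular surfaces, see \cite{Stacks}.

\begin{lemma}\label{lem:seppoint}
Let $\kk$ be infinite and $X$ a del Pezzo surface of degree $d\geq3$ with a point over a separable extension $\kk'/\kk$ of degree $e<d$. Then some blow-up of $X$ is a del Pezzo surface of Picard rank at least $2$.
\end{lemma}

\begin{proof}
A del Pezzo surface of degree at least $3$ with a rational point is unirational, over any field (Segre, Manin and Koll\'ar; see \cite{Kol} and the introduction of \cite{STV}). Hence the Weil restriction of $X_{\kk'}$ to $\kk$ is unirational, and its $\kk$-points are dense. Over $\kk^s$ it becomes $X^e$. So $X$ contains an \'etale subscheme of degree $e$ in general position, which we blow up.
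\end{proof}

\begin{proposition}\label{prop:NF}
Let $X$ be a smooth projective geometrically rational surface over any field, and let $f\in\Bir_\kk(X)$ be loxodromic. Then $X$ is birational to a del Pezzo surface of Picard rank at least $2$.
\end{proposition}

\begin{proof}
By \cite{Isk79}, we may assume that $X$ is a del Pezzo surface of Picard rank $1$, or that it has Picard rank $2$ and is a conic bundle over a smooth conic $B$. In the first case put $F=-K_X$, and in the second let $F$ be the pullback of $-K_B$.

Let $\pi\colon W\to X$ be a sequence of blow-ups of closed points such that $\eta=f\pi$ is a morphism. Put $G_W=\eta^*F$ and $G=\pi_*G_W$. The class $G_W$ and all its pushforwards are nef. We have
\[
G_W=\pi^*G-\sum m_iE_i,\qquad K_W=\pi^*K_X+\sum E_i,
\]
where the $E_i$ are the total transforms of the exceptional curves. The multiplicities $m_i$ are non-negative and do not increase on passing to infinitely near points.

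\emph{Conic bundles.} Write $G\equiv-\mu K_X+bF$. A loxodromic map preserves no pencil of curves \cite{DF}, so $G\cdot F>0$, that is, $\mu>0$. Suppose that a closed point $P\in X$, of degree $e$, has multiplicity $m>\mu$. Let $\Phi$ be the fibre through $P$, and $\kk'$ the residue field of its image in $B$. Intersecting with the strict transform of $\Phi$ gives
\[
2\mu[\kk':\kk]\geq m\,e\,\mathrm{mult}_P(\Phi).
\]
So $\kk(P)=\kk'$ and $\Phi$ is regular at $P$. The conic $\Phi$ is irreducible because the Picard rank is $2$, and hence $\Phi\cong\PP^1_{\kk'}$. Blow up $P$ and contract the strict transform of $\Phi$. The new fibre is again $\PP^1_{\kk'}$, so the new surface is smooth over $B$ along this fibre, and thus smooth over $\kk$. If we keep the class $G_W$ and push it forward to the new surface, then $\mu$ is unchanged, and $G^2$ drops by $e(m^2-(2\mu-m)^2)>0$. As $G^2$ is a non-negative integer, finitely many such steps lead to a smooth conic bundle, again called $X$, on which all $m_i\leq\mu$. Now intersect
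\[
K_W+\tfrac1\mu G_W\equiv\tfrac b\mu\pi^*F+\sum\bigl(1-\tfrac{m_i}\mu\bigr)E_i
\]
with $G_W$. Since $G_W^2=0$ and $K_W\cdot G_W=-4$, we find $b<0$. So $-K_X$ is a positive combination of the non-proportional nef classes $G$ and $F$. As the Picard rank is $2$, it is ample, and we are done.

\emph{Picard rank one.} Let $d=K_X^2$ and write $G\equiv\mu F$. The Hodge index theorem gives $\mu\geq1$, with equality only if $f$ is an automorphism. An automorphism preserves $F$ and is not loxodromic, so $\mu>1$. We have $K_W+\frac1\mu G_W\equiv\sum(1-\frac{m_i}\mu)E_i$, and the intersection of this class with $G_W$ is $-d+d/\mu<0$. Hence some closed point $P\in X$ has multiplicity $m>\mu$. Let $e$ be its degree and $Y$ its blow-up, with exceptional curve $E$. Then
\[
-K_Y=\tfrac1m(\mu F-mE)+\bigl(1-\tfrac\mu m\bigr)F
\]
is ample, for the same reason as before. In particular $K_Y^2=d-e>0$. If $P$ is separable, then $Y$ is smooth and we are done.

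Suppose that $P$ is inseparable. Then $\kk$ is infinite and $2\leq e<d$. By Lemma~\ref{lem:seppoint}, it suffices to find a separable point of degree less than $d$. Note that $d\neq7$, as the Picard rank is $1$.
\begin{itemize}
\item If $d=9$ or $8$, then $X$ is a form of $\PP^2$ or of $\PP^1\times\PP^1$. A general vector field on $X$ has an \'etale zero scheme, of degree $3$ or $4$ respectively.
\item Let $d=6$ and $e\neq3$. Over a separable extension of degree at most $2$, three disjoint lines of the hexagon can be contracted. The result is a Severi--Brauer surface with a point of degree prime to $3$, that is, the plane.
\item Let $d=6$ and $e=3$. Over a separable extension of degree at most $3$, two opposite lines of the hexagon can be contracted. The result is a form of $\PP^1\times\PP^1$, hence the Weil restriction of a conic over a quadratic \'etale algebra. It has a point of odd degree, so the conic is split and the surface is rational.
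\item If $d=5$, then $X$ has a rational point \cite{SD}.
\item If $d\in\{3,4\}$ and $e=d-1$, then $K_Y^2=1$ and $h^0(-K_Y)\geq d+1-e=2$. Two distinct members of $|-K_Y|$ are integral and meet in a rational point.
\item Let $d=4$ and $e=2$. The line spanned by $P$ in $\PP^4$ does not lie on $X$, as the Picard rank is $1$. Since $X$ is cut out by quadrics, the line meets $X$ exactly in the scheme $P$. Projection from it gives a morphism $h\colon Y\to\PP^2$ defined by $-K_Y$, which is finite of degree $2$. If $h$ were inseparable, the ample divisor $h^*h_*E$ would be supported on $E$, contradicting $E^2<0$. So the fibre of $h$ over a general $\kk$-point is \'etale of degree $2$.
\end{itemize}
This covers all cases.
\end{proof}

\section{Arithmetic properties of auxiliary matrices}\label{sec:matrices}

Here we introduce the numbers that will turn out to be dynamical degrees. No geometry is involved. Fix integers $d\geq1$, $r\geq2$ and $m\geq2$.

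\begin{definition}
For $0\leq\varepsilon\leq1$, put
\[
M(\varepsilon)=\begin{pmatrix}1&0&1-\varepsilon\\ d&1&d(1-\varepsilon)\\ rd&2r&rd-(rd-1)\varepsilon\end{pmatrix}.
\]
For $\un=(n_1,\ldots,n_{m-1})\in(\N\cup\{\infty\})^{m-1}$ and $x\geq2$, put
\[
P_{\un}(x)=M(x^{-n_{m-1}})\cdots M(x^{-n_1})M(0),
\]
where $x^{-\infty}=0$, and let $R_{\un}(x)$ be the spectral radius of $P_{\un}(x)$.
\end{definition}

We compare matrices entry by entry, and write $\rho$ for the spectral radius. By the Perron--Frobenius theorem, if $A$ is non-negative and irreducible, then $\rho(A)$ is an eigenvalue with a positive eigenvector, and $\rho(A')<\rho(A)$ whenever $0\leq A'\leq A$ and $A'\neq A$.

The matrix $M(0)$ is irreducible and $I\leq M(\varepsilon)\leq M(0)$. Hence $M(0)\leq P_{\un}(x)\leq M(0)^m$. So $P_{\un}(x)$ is irreducible, and
\[
2\leq rd<\rho(M(0))\leq R_{\un}(x)\leq\rho(M(0))^m.
\]
As $R_{\un}$ is continuous, the following definition makes sense.

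\begin{definition}\label{def:lambda}
We denote by $\lambda_{\un}$ the smallest $x>2$ with $R_{\un}(x)=x$.
\end{definition}

\begin{lemma}\label{lem:monotone}\leavevmode
\begin{enumerate}
\item If $n_j\leq n_j'$ for all $j$ and $\un\neq\un'$, then $\lambda_{\un}<\lambda_{\un'}$.
\item Let $n_j=\infty$, and let $\un(l)$ be obtained from $\un$ by replacing $n_j$ with $l\in\N$. Then $\lambda_{\un(l)}$ tends to $\lambda_{\un}$ as $l\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\varepsilon'<\varepsilon$, then $M(\varepsilon')-M(\varepsilon)$ is non-negative and non-zero. Since all factors are at least $I$, we get $P_{\un}(x)\leq P_{\un'}(x)$ and $P_{\un}(x)\neq P_{\un'}(x)$. Thus $R_{\un}(\lambda_{\un'})<R_{\un'}(\lambda_{\un'})=\lambda_{\un'}$. As $R_{\un}(2)>2$, the function $R_{\un}$ has a fixed point in $(2,\lambda_{\un'})$.

(ii) By (i), the sequence increases to a limit $x\leq\lambda_{\un}$. Passing to the limit in $R_{\un(l)}(\lambda_{\un(l)})=\lambda_{\un(l)}$ gives $R_{\un}(x)=x$, whence $x=\lambda_{\un}$.
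\end{proof}

\begin{proposition}\label{prop:ordinal}
Let $\Sigma\subset\R$ be well ordered and let $\kappa\in\N$. Suppose that $\Sigma$ meets $(x,\lambda_{\un}]$ for all $\un\in(\kappa\N)^{m-1}$ and all $x<\lambda_{\un}$. Then the order type of $\Sigma$ is at least $\omega^{m-1}$.
\end{proposition}

\begin{proof}
We prove the following by induction on $i\leq m-1$: if the last $i$ entries of $\un$ are infinite and the others lie in $\kappa\N$, then $\Sigma\cap(x,\lambda_{\un}]$ has order type at least $\omega^i$ for all $x<\lambda_{\un}$. For $i=0$ this is the hypothesis. For $i>0$, replace the first infinite entry of $\un$ with $l\in\kappa\N$. By Lemma~\ref{lem:monotone}, the intervals $(\lambda_{\un(l)},\lambda_{\un(l+\kappa)}]$ are non-empty, follow one another, and lie in $(x,\lambda_{\un}]$ for large $l$. By induction, each meets $\Sigma$ in a set of order type at least $\omega^{i-1}$. Together they give at least $\omega^{i-1}\cdot\omega=\omega^i$.
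\end{proof}

\section{Bounding from below}\label{sec:below}

Until the end of Section~\ref{sec:special}, the field $\kk$ is infinite, and $Y$ is a del Pezzo surface over $\kk$ of degree $d$ and Picard rank at least $2$. Put $H=-K_Y$ and choose a non-zero $\alpha\in\Pic(Y)$ with $\alpha\cdot H=0$. Its square is even by Riemann--Roch and negative by the Hodge index theorem. After doubling $\alpha$, we have
\[
\alpha^2=-2r,\qquad r\geq2.
\]
These are the values of $d$ and $r$ that we use in Section~\ref{sec:matrices}.

\subsection{An anticanonical curve}

\begin{lemma}
There is a pencil in $|H|$, defined over $\kk$, whose geometric members are all integral and whose base scheme $D$ is \'etale of degree $d$.
\end{lemma}

\begin{proof}
Both conditions are open in the Grassmannian of pencils, whose $\kk$-points are dense. So we may assume that $\kk=\overline\kk$. Blow up $d-1$ general points to get a del Pezzo surface of degree $1$. The members of its anticanonical pencil have degree $1$, so they are integral. The base point lies on no $(-1)$-curve, since otherwise the member through a second point of that curve would contain the curve. The image of this pencil on $Y$ has the required properties.
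\end{proof}

Let $Z$ be the blow-up of $Y$ in $D$. It is fibred over $\PP^1$. Let $C$ be the generic fibre, a curve over $\KK=\kk(t)$. It is also an anticanonical curve on $Y_\KK$, containing $D$. Write $o_1,\ldots,o_d$ for the geometric points of $D$ and $E_1,\ldots,E_d$ for the corresponding exceptional classes, and put
\[
N=\Pic(Y_{\KK^s}),\qquad L=\Pic(Z_{\KK^s})=N\oplus\bigoplus_i\Z E_i,\qquad E=\sum_iE_i,\qquad\delta=H-E.
\]
Thus $\delta=-K_Z$ is the class of a fibre, and $L=\Pic(Z_{\overline\kk})$. Let $\varphi\colon L\to\Pic(C_{\overline\KK})$ be the restriction map. It sends $E_i$ to $o_i$. Put $w=\varphi(\alpha)$, a class of degree zero defined over $\KK$.

\begin{lemma}\label{lem:period}
The curve $C$ is smooth of genus one, and $w$ has infinite order. If $\beta\in L$ and $\beta^2=-2$, then $\varphi(\beta)\notin\Z w$.
\end{lemma}

\begin{proof}
The kernel of $\varphi$ is generated by the components of the fibres of $Z_{\overline\kk}\to\PP^1$, so it is $\Z\delta$. Since $\alpha^2\neq0$, the class $w$ has infinite order. If $C$ were not smooth, the fibration would be quasi-elliptic, in characteristic $p>0$. Then $C_{\overline\KK}$ would be cuspidal, and its classes of degree zero would be killed by $p$. This is impossible. Finally, if $\varphi(\beta)\in\Z w$, then $\beta\in\Z\alpha+\Z\delta$, so $\beta^2$ is divisible by $2r\geq4$.
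\end{proof}

Let $\tau\in\Aut_\KK(C)$ be the translation by $w$, and put $D_a=\tau^a(D)$ for $a\in\Z$. Applying Lemma~\ref{lem:period} to the classes $E_i-E_j$, we see that \emph{the subschemes $D_a$ are pairwise disjoint}.

\subsection{Existence of the birational maps}

Our maps will pass through several del Pezzo surfaces birational to $Y_\KK$. We keep track of them by restricting their Picard groups to $C$.

\begin{definition}
Let $(c,z)\in\Z^2$. A \emph{model of type $(c,z)$} consists of a del Pezzo surface $S$ over $\KK$, an embedding $\iota\colon C\to S$ as an anticanonical curve, and a Galois equivariant isometry $\theta$ from $N$ onto $\Pic(S_{\KK^s})$, such that $\theta(H)=-K_S$ and
\begin{equation}\label{eq:type}
\iota^*\theta(\xi)=\varphi(\xi)+\bigl(c\,(\xi\cdot H)-dz\,(\xi\cdot\alpha)\bigr)w\qquad\text{for all }\xi\in N.
\end{equation}
\end{definition}

The surface $Y_\KK$ is a model of type $(0,0)$. Replacing $\iota$ with $\iota\tau^{-l}$ changes the type from $(c,z)$ to $(c+l,z)$. The next lemma is a form of the well-known Torelli theorem for anticanonical pairs; compare \cite{McM}.

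\begin{lemma}\label{lem:torelli}
Between two models of the same type there is a unique isomorphism compatible with the embeddings $\iota$ and the isometries $\theta$. It is defined over $\KK$.
\end{lemma}

\begin{proof}
We work over $\KK^s$; uniqueness then gives the descent to $\KK$. Suppose that $Y_{\KK^s}$ is a blow-up of $\PP^2$, and let $\ell,e_1,\ldots,e_{9-d}$ be the corresponding basis of $N$. For a model $S$, the classes $\theta(e_i)$ are those of disjoint $(-1)$-curves. Contracting them gives a plane, in which $C$ is embedded by the complete linear system of $\iota^*\theta(\ell)$. The surface $S$ is the blow-up of this plane in the points of $C$ of classes $\iota^*\theta(e_i)$. By \eqref{eq:type}, these data depend only on the type, which gives the isomorphism. It is unique since only the identity of $\PP^2$ fixes a cubic pointwise.

If $Y_{\KK^s}\cong\PP^1\times\PP^1$, then so is $S_{\KK^s}$. Here $C$ is embedded by the two complete pencils of degree $2$ cut out by the rulings, and the same argument applies.
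\end{proof}

Consider the isometry $T$ of $L$ and its inverse given by
\begin{equation}\label{eq:T}
T^{\pm1}(\xi)=\xi+(\xi\cdot\delta)(\pm\alpha+r\delta)\mp(\xi\cdot\alpha)\delta.
\end{equation}
It fixes $\delta$ and commutes with the Galois action. It is the Weyl group translation mentioned in the introduction.

\begin{proposition}\label{prop:step}
Let $(S,\iota,\theta)$ be a model of type $(c,z)$, let $u\in\Z$, and put
\[
z'=z+u,\qquad c'=c+1+rd(z+z').
\]
Let $W$ be the blow-up of $S$ in $\iota(D_{c-u})$. Identify $L$ with $\Pic(W_{\KK^s})$ by using $\theta$ on $N$ and sending $E_i$ to the exceptional curve over $\tau^{c-u}(o_i)$. Then the classes $T(E_i)$ are those of disjoint $(-1)$-curves. Contracting them gives a model $(S',\iota',T|_N)$ of type $(c',z')$, where $\iota'$ is induced by $\iota$, and $W\to S'$ is the blow-up of $\iota'(D_{c'-u})$.
\end{proposition}

\begin{proof}
The strict transform of $C$, again called $C$, has class $\delta=-K_W$. It is nef since $\delta^2=0$. Let $\psi\colon L\to\Pic(C_{\overline\KK})$ be the restriction from $W$ to $C$. By \eqref{eq:type} and $\varphi(\delta)=0$, we have
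\begin{equation}\label{eq:psi}
\psi(E_i)=o_i+(c-u)w,\qquad\psi(\delta)=du\,w,\qquad\psi(\alpha)=(1+2rdz)w,
\end{equation}
and $\psi-\varphi$ takes its values in $\Z w$.

Let $V$ be an irreducible curve on $W_{\overline\KK}$ with $V\cdot\delta=0$. By adjunction and the Hodge index theorem, either $V^2=-2$ or $V$ is a positive rational multiple of $\delta$. In the first case $V$ is disjoint from $C$, so $\psi(V)=0$ and $\varphi(V)\in\Z w$. This contradicts Lemma~\ref{lem:period}. So only the second case occurs.

Now let $\xi=T(E_i)$, so that $\xi^2=-1$ and $\xi\cdot\delta=1$. By Riemann--Roch, $\xi$ is effective. By the previous paragraph, $\xi=V+l\delta$ with $l\geq0$ rational and $V$ an irreducible curve with $V\cdot\delta=1$. Adjunction gives $-1\leq V^2=-1-2l$, so $l=0$. Thus $\xi$ is the class of a $(-1)$-curve. This curve is the only member of its linear system, so it is defined over $\KK^s$. The $d$ curves obtained in this way are disjoint and permuted by the Galois group. They can therefore be contracted over $\KK$, to a smooth surface $S'$ with $\Pic(S'_{\KK^s})=T(N)$ and $-K_{S'}=\delta+T(E)=T(H)$.

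Each contracted curve meets $C$ transversally in one point. So $C$ embeds in $S'$ as an anticanonical curve, of square $d>0$. An irreducible curve on $S'_{\overline\KK}$ disjoint from $C$ would have square $-2$ and would lift to a curve on $W_{\overline\KK}$ of the kind excluded above. Hence $S'$ is a del Pezzo surface.

Finally, \eqref{eq:psi} gives $\psi(\alpha+r\delta)=(c'-c)w$. By \eqref{eq:T},
\[
\psi(T\xi)=\psi(\xi)+\bigl((c'-c)(\xi\cdot\delta)-du\,(\xi\cdot\alpha)\bigr)w\qquad\text{for all }\xi\in L.
\]
For $\xi\in N$ we have $\xi\cdot\delta=\xi\cdot H$, so $S'$ has type $(c',z')$. For $\xi=E_i$ we get $\psi(TE_i)=o_i+(c'-u)w$, so the contracted curves meet $C$ in $D_{c'-u}$.
\end{proof}

Apply the proposition once to $Y_\KK$ and then translate the embedding of $C$. This shows that there is a model $S(c,z)$ of every type, and that it is birational to $Y_\KK$. By Lemma~\ref{lem:torelli} it is unique.

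We next arrange these maps in a periodic chain. Fix $m\geq2$, and consider the lattice of $m$-periodic sequences in $\Z$ whose sum over a period is zero. The second difference operator is an injective endomorphism of this lattice. Let $\kappa$ be the index of its image. Take $\un=(n_1,\ldots,n_{m-1})\in(\kappa\N)^{m-1}$, put $n_0=-(n_1+\cdots+n_{m-1})<0$, and extend $(n_j)$ periodically to all $j\in\Z$. Then there is an $m$-periodic sequence $(z_j)$ in $m\Z$ with
\[
z_0+\cdots+z_{m-1}=0,\qquad z_{j+1}-2z_j+z_{j-1}=mn_j.
\]
For $j\in\Z$, define
\[
u_j=z_{j+1}-z_j,\qquad c_0=0,\quad c_{j+1}=c_j+1+rd(z_j+z_{j+1}),\qquad a_j=c_j-u_j,\qquad b_j=c_{j+1}-u_j.
\]
We have $c_{j+m}=c_j+m$, and likewise for $a_j$ and $b_j$. Moreover $a_j\equiv j$ and $b_j\equiv j+1$ modulo $m$. Hence $j\mapsto a_j$ and $j\mapsto b_j$ are both injective. Since $b_i-a_{i+1}=u_{i+1}-u_i=mn_{i+1}$, we obtain
\begin{equation}\label{eq:collision}
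b_i=a_{i^+},\qquad\text{where }i^+=i+1+mn_{i+1}.
\end{equation}
Note that $i^+>i$ if $m\nmid i+1$, and $i^+<i$ otherwise.

Put $S_j=S(c_j,z_j)$. Proposition~\ref{prop:step} with $u=u_j$ gives a birational map $g_j\colon S_j\dashrightarrow S_{j+1}$. It induces the identity on $C$, blows up $D_{a_j}$, and contracts $d$ curves onto $D_{b_j}$. At a point of $C$ outside $D_{a_j}\cup D_{b_j}$ it is a local isomorphism, as no exceptional curve of either contraction passes through that point. By Lemma~\ref{lem:torelli}, the model $S_{j+m}$ is $S_j$ with the embedding of $C$ composed with $\tau^{-m}$. Under this identification $g_{j+m}=g_j$. We have thus constructed
\[
f_{\un}=g_{m-1}\circ\cdots\circ g_0\in\Bir_\KK(S_0)\cong\Bir_\KK(Y_\KK).
\]

\subsection{Computing the dynamical degrees}

We use the completed Picard--Manin space $\mathcal Z$ of $S_0$ over $\overline\KK$; see \cite[\S4]{BC}. It contains the Picard groups of all blow-ups of $S_0$ and carries an intersection form of signature $(1,\infty)$. The exceptional classes of distinct points are orthogonal of square $-1$, and their square-summable combinations lie in $\mathcal Z$. Birational maps induce isometries between such spaces. A birational self-map $f$ acts on the associated hyperbolic space with translation length $\log\lambda(f)$. In particular, suppose that $f^*v=\lambda^{-1}v$ with $v\neq0$ and $\lambda>1$. Then $v$ is isotropic and $\lambda(f)=\lambda$.

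\begin{proposition}\label{prop:degree}
For all $\un\in(\kappa\N)^{m-1}$, we have $\lambda(f_{\un})=\lambda_{\un}$.
\end{proposition}

\begin{proof}
Write $f=f_{\un}$ and $\lambda=\lambda_{\un}$. We identify the Picard--Manin spaces of all $S_j$ with $\mathcal Z$ along the maps $g_j$. Let $H_j$ and $\alpha_j$ be the images of $H$ and $\alpha$ in $\Pic(S_j)$. Let $A_j$ be the sum of the exceptional classes of the points of $D_{a_j}\subset S_j$, and $B_j$ that of the points of $D_{b_j}\subset S_{j+1}$. Then $f^*$ raises all indices by $m$. On the blow-up which resolves $g_j$, the classes $H_j,\alpha_j,A_j$ are $H,\alpha,E$, while $H_{j+1},\alpha_{j+1},B_j$ are $T(H),T(\alpha),T(E)$.

Put $\varepsilon_j=\lambda^{-n_j}$ if $m\nmid j$, and $\varepsilon_j=0$ otherwise. By Definition~\ref{def:lambda}, the matrix $P_{\un}(\lambda)=M(\varepsilon_{m-1})\cdots M(\varepsilon_0)$ has a positive eigenvector with eigenvalue $\lambda$. Hence there are positive column vectors $V_j$, $j\in\Z$, with
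\[
V_{j+1}=M(\varepsilon_j)V_j,\qquad V_{j+m}=\lambda V_j.
\]
Call the coordinates of $V_j$ in order $s_{j-1}$, $y_j$, $p_{j-1}$, and put $x_j=s_{j-1}+p_{j-1}$ and $\nu_j=\varepsilon_jp_{j-1}$. The recursion then reads
\[
s_j=x_j-\nu_j,\qquad y_{j+1}=y_j+ds_j,\qquad p_j=\nu_j+2ry_j+rds_j,
\]
and it implies $x_{j+1}=x_j+2ry_j+rds_j$. The class $\xi=x_jH-y_j\alpha-\nu_jE$ satisfies $\xi\cdot\delta=ds_j$ and $\xi\cdot\alpha=2ry_j$. So \eqref{eq:T} gives $T^{-1}(\xi)=x_{j+1}H-y_{j+1}\alpha-p_jE$. In $\mathcal Z$, this means
\begin{equation}\label{eq:onestep}
x_jH_j-y_j\alpha_j-\nu_jA_j=x_{j+1}H_{j+1}-y_{j+1}\alpha_{j+1}-p_jB_j.
\end{equation}

Let $I_j$ be the set of $i<j$ for which $i<i^+<j$ does not hold. Let $i\in I_j$ and $i<l<j$. By \eqref{eq:collision} and the injectivity of $(a_l)$ and $(b_l)$, we have $b_i\notin\{a_l,b_l\}$, so $g_l$ is a local isomorphism along $D_{b_i}$. Therefore $B_i$ is the sum of the exceptional classes of the points of $D_{b_i}\subset S_j$. It follows that the $B_i$ with $i\in I_j$ are orthogonal to $H_j$ and to one another. It also follows that $B_i=A_{i^+}$ whenever $i^+>i$. As $p_i$ decays exponentially for $i\to-\infty$, we may define
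\[
v_j=x_jH_j-y_j\alpha_j-\sum_{i\in I_j}p_iB_i\in\mathcal Z.
\]
This vector is non-zero, since $v_j\cdot H_j=dx_j>0$.

If $m\mid j$, then $I_{j+1}=I_j\cup\{j\}$ and $\nu_j=0$. Otherwise, $I_{j+1}$ is obtained from $I_j$ by adding $j$ and removing $i=j-1-mn_j$, the index with $i^+=j$. For this index,
\[
p_iB_i=\lambda^{-n_j}p_{j-1}A_j=\nu_jA_j.
\]
In both cases \eqref{eq:onestep} gives $v_{j+1}=v_j$. On the other hand, $I_m=I_0+m$ and $V_{j+m}=\lambda V_j$ give $v_m=\lambda f^*v_0$. Thus $f^*v_0=\lambda^{-1}v_0$, and $\lambda(f)=\lambda$.
\end{proof}

\subsection{Specialising to the ground field}\label{sec:special}

\begin{lemma}\label{lem:special}
For $f\in\Bir_\KK(Y_\KK)$ and $x<\lambda(f)$, there is $g\in\Bir_\kk(Y)$ with $x<\lambda(g)\leq\lambda(f)$.
\end{lemma}

\begin{proof}
Fix a birational map $\psi\colon Y_{\overline\kk}\dashrightarrow\PP^2_{\overline\kk}$, and let $n$ be the degree of $h=\psi f\psi^{-1}$. For all but finitely many $a\in\kk$, setting $t=a$ gives a map $f_a\in\Bir_\kk(Y)$ such that $\psi f_a\psi^{-1}$ is the specialisation $h_a$ of $h$ and has degree $n$. The degrees of the iterates cannot go up under specialisation, so $\lambda(f_a)\leq\lambda(f)$.

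Over $\overline\KK$, the assignment $a\mapsto h_a$ is a morphism from an open subset of $\A^1$ to $\Bir_n$, and its value at the point $a=t$ is $h$. By Theorem~\ref{thm:xie}(i), we have $\lambda(h_a)>x$ on an open subset of $\A^1$. This subset contains $t$, so its complement is finite. As $\kk$ is infinite, we can take $g=f_a$ for a suitable $a\in\kk$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $Y$ is a del Pezzo surface of Picard rank at least $2$ over an infinite field, then the order type of $\Lambda(Y)$ is at least $\omega^\omega$.
\end{theorem}

\begin{proof}
Fix $m\geq2$. By Proposition~\ref{prop:degree} and Lemma~\ref{lem:special}, the set $\Lambda(Y)$ satisfies the hypothesis of Proposition~\ref{prop:ordinal}. So its order type is at least $\omega^{m-1}$. This holds for every $m$.
\end{proof}

\subsection{Loxodromic maps over finite fields}

\begin{proposition}\label{prop:large}
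There is an integer $q_0$ such that, for $q\geq q_0$, every del Pezzo surface of Picard rank at least $2$ over $\F_q$ has a loxodromic birational self-map.
\end{proposition}

\begin{proof}
Such a surface contains a curve of anticanonical degree at most $240$ whose class is not proportional to the canonical class: a suitable Galois orbit of $(-1)$-curves, or a fibre of a ruling. Embed the surface by $|-3K|$. The Hilbert schemes of the surfaces and of these curves give a scheme $\mathcal H$ of finite type over $\Z$, together with a family of del Pezzo surfaces over $\mathcal H$. All its fibres have Picard rank at least $2$, and every surface in the statement is the fibre over an $\F_q$-point of $\mathcal H$. By noetherian induction, we may assume that $\mathcal H$ is integral and affine, and we may replace it with any dense open subset.

Let $\kk$ be the function field of $\mathcal H$. By Theorem~\ref{thm:lower}, the generic fibre has a loxodromic map $f$ over the infinite field $\kk(t)$. Take degrees with respect to the anticanonical class. After replacing $f$ with an iterate, we have $\deg(f^2)\geq\gamma_0\deg(f)$; otherwise $\deg(f^{2^i})\leq\gamma_0^i\deg(f)$ for all $i$, and $\lambda(f)=1$. Spread out $f$, $f^{-1}$ and the graphs of $f$ and $f^2$. We obtain a dense open $U\subset\mathcal H\times\A^1$ over which $f$ specialises to birational maps with the same two degrees. These maps are loxodromic by Theorem~\ref{thm:xie}(ii). After shrinking $\mathcal H$, the complement of $U$ lies in the zero set of a monic polynomial in $t$. If $q$ exceeds the degree of this polynomial, every $\F_q$-point of $\mathcal H$ lifts to an $\F_q$-point of $U$.
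\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Proposition~\ref{prop:NF}, Theorem~\ref{thm:lower} and Proposition~\ref{prop:large}. For (i), assume that $\Lambda(X)\neq\{1\}$. If $\kk$ is infinite, the order type is at least $\omega^\omega$ by Proposition~\ref{prop:NF} and Theorem~\ref{thm:lower}, and at most $\omega^\omega$ by Proposition~\ref{prop:upper}. If $\kk$ is finite, every bounded part of $\Lambda(X)$ is finite by Theorem~\ref{thm:finite}. The set itself is infinite because $\lambda(f^n)=\lambda(f)^n$, so its order type is $\omega$.
\end{proof}

Small fields do have to be excluded in Proposition~\ref{prop:large}.

\begin{proposition}\label{prop:F2}
There is a del Pezzo surface $Y$ over $\F_2$, of degree $1$ and Picard rank $2$, with $\Lambda(Y)=\{1\}$.
\end{proposition}

\begin{proof}
Consider the seven points $[t:t^3:1]\in\PP^2$, where $t$ is a root of the irreducible polynomial $t^7+t^4+1$. If six of them lay on a conic, then six roots would add up to zero, and the seventh root would be zero. If three were collinear, then three roots would add up to zero. The minimal polynomial of the Frobenius map on the $\F_2$-span of the roots would then divide both a trinomial of degree at most $6$ and
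\[
x^7+1=(x+1)(x^3+x+1)(x^3+x^2+1),
\]
so it would have degree at most $3$. The roots of $t^8+t^5+t$ would then form an additive group, but this polynomial is not additive. Hence the blow-up $X'$ of the seven points is a del Pezzo surface of degree $2$.

The anticanonical double cover $X'\to\PP^2$ is given by
\[
[x^3+yz^2:xy^2+xyz+z^3:y^3+y^2z+x^2z].
\]
On the seven $\F_2$-points of $X'$, it takes the value $[1:1:1]$ twice, omits $[1:0:1]$, and takes each of the other five values in $\PP^2(\F_2)$ once. These five values are therefore branch points. Let $X$ be the quadratic twist of $X'$ by the Geiser involution $\gamma$. Off the ramification curve, $X$ has exactly two rational points, the points $P$ and $\gamma(P)$ above $[1:0:1]$.

The seventh power of the Frobenius acts on $\Pic(X_{\overline\F_2})$ as $\gamma$, which is $-1$ on $K_X^\perp$. So $X$ has Picard rank $1$. For the same reason, if a $(-1)$-curve passed through $P$, then so would its image under $\gamma$, and the curve would contain $\gamma(P)$ too. This is impossible, since it maps isomorphically onto a line. Hence the blow-up $Y$ of $P$ is a del Pezzo surface of degree $1$ and Picard rank $2$.

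By \cite[Theorem 2.6]{Isk96}, the group $\Bir_{\F_2}(X)$ is generated by $\Aut(X)$ and the Bertini involutions centred at the rational points whose blow-up is a del Pezzo surface. These points are $P$ and $\gamma(P)$. All these generators preserve the pencil of anticanonical curves through $P$ and $\gamma(P)$. So no element is loxodromic, and $\Lambda(Y)=\Lambda(X)=\{1\}$.
\end{proof}

\begin{remark}\label{rem:examples}
Let $\kk$ be infinite and $X$ a del Pezzo surface of degree $d\geq3$ and Picard rank $1$. Lemma~\ref{lem:seppoint}, the proof of Proposition~\ref{prop:NF} and Theorem~\ref{thm:main} show that $\Lambda(X)$ has order type $\omega^\omega$ if $X$ has a separable point of degree less than $d$, and that $\Lambda(X)=\{1\}$ otherwise. As seen in that proof, such a point always exists for $d\in\{8,9\}$. So every Severi--Brauer surface and every smooth quadric gives $\omega^\omega$. On a cubic surface, a point of degree $2$ yields a rational point. Thus a smooth cubic surface gives $\omega^\omega$ if it has a rational point or has Picard rank at least $2$, and has no loxodromic map otherwise.
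\end{remark}

\end{document}
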